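\documentclass[oneside]{amsart}
\usepackage{enumerate,amssymb,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exs}[thm]{Examples}
\newtheorem{question}[thm]{Question}
\newenvironment{enum}{\begin{enumerate}[\rm(i)]}{\end{enumerate}}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathbb G}
\newcommand{\SEQ}{\mathbb S}
\newcommand{\DD}{\mathscr D}
\newcommand{\FF}{\mathscr F}
\newcommand{\II}{\mathscr I}
\newcommand{\JJ}{\mathscr J}
\newcommand{\KK}{\mathscr K}
\newcommand{\MM}{\mathscr M}
\newcommand{\NN}{\mathscr N}
\newcommand{\PP}{\mathscr P}
\newcommand{\hm}{\mathscr H}
\newcommand{\geom}{\mathfrak g}
\newcommand{\cont}{\mathfrak c}
\newcommand{\eps}{\varepsilon}
\newcommand{\subs}{\subseteq}
\newcommand{\clos}[1]{\overline{#1}}
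\newcommand{\seq}[1]{\langle#1\rangle}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\rest}{{\restriction}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cov}{\mathsf{cov}}

\begin{document}
\title[Galvin--Mycielski--Solovay theorems for dominated sets]
{Galvin--Mycielski--Solovay theorems for dominated and microscopic sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A set of reals has strong measure zero if and only if it can be translated away from every meager set. Zindulka, Nowakowski and Villanueva-Segovia asked whether other ideals of dominated sets, and microscopic sets in particular, have such a characterization. We prove that in every nonseparable Banach space a set is microscopic if and only if it can be translated away from every porous set. On the line, the $S$-dominated sets have such a characterization whenever $S$ is closed under a certain iteration. This is best possible: in the Cohen model no other proper ideal given by a multiplicatively complete family, and no proper ideal of Hausdorff measure zero, is characterized by any family of sets. For microscopic sets of reals the existence of a characterization is independent of ZFC.
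\end{abstract}

\maketitle

\section{Introduction}
Let $S$ be a family of sequences decreasing to zero. Following Zindulka and Nowakowski~\cite{ZN}, call a set \emph{$S$-dominated} if for each $s\in S$ it can be covered by sets $E_1,E_2,\dots$ with $\diam E_n<s_n$. The family of all sequences gives the sets of strong measure zero. The geometric sequences give the \emph{microscopic} sets of Appell~\cite{Appell}.

Galvin, Mycielski and Solovay~\cite{GMS} proved that $X\subs\R$ has strong measure zero exactly when $X+P\neq\R$ for all meager sets $P$. Zindulka, Nowakowski and Villanueva-Segovia~\cite[Section 5]{ZNV} asked whether there is such a theorem for other families $S$, and especially for microscopic sets. They proposed porous sets as the counterpart of meager sets and proved that a microscopic set and a porous set never add up to the whole group. They also showed that on the line the converse is false.

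The general setting is the star operation of Seredy\'nski~\cite{Ser}. For a family $\JJ$, the class $\JJ^*$ consists of the sets $X$ such that $X+P$ is not the whole group for any $P\in\JJ$. Solecki~\cite{Sol2} showed that the ideal of countable sets of reals has this form; see also~\cite{PS}. Under the Continuum Hypothesis so do the meager and null ideals, by Horbaczewska and Lindner~\cite{HL}. Carlson's theorem~\cite{Carlson} on strongly meager sets implies that in the Cohen model the null ideal does not. Microscopic and porous sets were studied from this point of view in~\cite{PZ}.

We answer the questions of~\cite{ZNV} for all multiplicatively complete families $S$, this being the condition used in~\cite{ZN,ZNV} to make the dominated sets a $\sigma$-ideal. Section~\ref{sec:back} collects the background.

In Section~\ref{sec:porous} we show that porous sets are the right counterpart once the ambient space is large enough. \emph{A subset $X$ of a nonseparable Banach space $\G$ is microscopic if and only if $X+P\neq\G$ for every porous $P$} (Corollary~\ref{microGMS}). Every separable metric space embeds isometrically into $\ell^\infty$, so this describes the microscopic sets of all such spaces. The equivalence also holds for $\sigma$-totally bounded sets in every infinite-dimensional Banach space. The classical theorem behaves in the opposite way: it consistently fails in groups that are not locally compact~\cite{HWZ,HZ}.

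The rest of the paper concerns the line. In Section~\ref{sec:iter} we attach to each sequence $s$ its \emph{iterate} $s^\circ$, obtained by iterating the map $n\mapsto1/s_n$. We call $S$ \emph{iteratively complete} if, with every $s$, it contains a sequence below $s^\circ$. Such families satisfy a Galvin--Mycielski--Solovay theorem in ZFC (Theorem~\ref{lineGMS}). The largest ideal obtained in this way comes from the primitive recursive sequences.

Our main result, Theorem~\ref{main}, says that ZFC proves no other theorem of this kind. \emph{In the Cohen model, a proper ideal of $S$-dominated sets of reals has the form $\JJ^*$ if and only if it is given by an iteratively complete family.} No definability is required of $S$, of $\JJ$, or of the members of $\JJ$. Under the Continuum Hypothesis or Martin's Axiom the same holds for families $\JJ$ of analytic sets.

The proof has two parts. In Section~\ref{sec:thin} we estimate how many translates of a set are needed to cover an interval up to a given error. The usual random covering bound, which goes back to Lorentz~\cite{Lorentz}, is logarithmic in the error. For the complement of a sequence of intervals of lengths $s_n$ we show that boundedly many translates for each step of the iteration are enough. In Section~\ref{sec:cover} we extend Carlson's argument and show that a set that can be translated away from all dominated sets is a countable union of sets that need many translates.

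Section~\ref{sec:line} combines the two parts. It also rules out a provable Galvin--Mycielski--Solovay theorem for any nontrivial Hausdorff measure on the line, and shows that the existence of a family $\JJ$ characterizing the microscopic sets of reals is independent of ZFC.

\section{Background}\label{sec:back}
Throughout, $\omega_+$ is the set of positive integers, $\G$ is a nonzero real Banach space and $B(x,r)$ is a closed ball. A \emph{portion} of a set is a nonempty relatively open subset. We write $\lambda$ for Lebesgue measure and $\NN$, $\MM$ for the null and meager ideals on $\R$. Fewer than $\cov\MM$ meager sets cannot cover a nonempty Polish space, and sets of reals of size less than $\cov\MM$ have strong measure zero; see~\cite{BJ}. The \emph{Cohen model} is the extension of a model of CH by $\omega_2$ Cohen reals. It satisfies $\cov\MM=\cont=\omega_2$.

\subsection*{Dominated sets}
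Let $\SEQ$ be the set of strictly decreasing sequences $\seq{s_n:n\in\omega_+}$ of positive reals with limit $0$. Inequalities between sequences are termwise, and families $S\subs\SEQ$ are always nonempty.

\begin{defn}[\cite{ZN,ZNV}]
Let $s\in\SEQ$ and $S\subs\SEQ$.
\begin{itemize}
\item Put $s^{\times k}=\seq{s_{kn}:n\in\omega_+}$, $s^{+k}=\seq{s_{n+k}:n\in\omega_+}$ and $\clos s=\{s^{\times k}:k\in\omega_+\}$.
\item $S$ is \emph{multiplicatively complete} if $\forall s\in S\ \exists u\in S\ u\leq s^{\times2}$.
\item $s$ is \emph{subgeometric} if $s^{+k}\leq\frac12s$ for some $k$.
\item A sequence of sets $\seq{E_n:n\in\omega_+}$ is \emph{$s$-fine} if $\diam E_n<s_n$ for all $n$.
\item $\DD(S)$ is the family of \emph{$S$-dominated} sets, that is, sets with an $s$-fine cover for every $s\in S$.
\item The members of $\DD(\clos\geom)$, where $\geom_n=2^{-n}$, are \emph{microscopic}.
\end{itemize}
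\end{defn}

Suppose that $S$ is multiplicatively complete. For all $s\in S$ and $k$ it has a member below $s^{\times k}$, and hence also one below $s^{+k}$. The family $\DD(S)$ consists of separable sets and is a $\sigma$-ideal~\cite{ZN}. Its $\sigma$-additivity and the next lemma are both proved by distributing covers over the sets $\mathbb P_k=\{2^k(2j+1):j\in\omega\}$, so they hold in any metric space.

\begin{lem}[{\cite[Lemma 2.4]{ZNV}}]\label{parti}
If $E\in\DD(\clos s)$, then there is an $s$-fine sequence $\seq{E_n}$ such that $E\subs\bigcup_{n\in\mathbb P_k}E_n$ for every $k\in\omega$.
\end{lem}

\subsection*{Hausdorff measures}
A \emph{gauge} is here a continuous nondecreasing function $\phi\colon[0,\infty)\to[0,\infty)$ that vanishes exactly at $0$. The null ideal of the Hausdorff measure $\hm^\phi$ is denoted by $\NN(\hm^\phi)$.

\begin{thm}[{\cite{ZN}, see also \cite[Section 8]{ZNV}}]\label{haus}
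Let $\phi$ be a gauge and $s\in\SEQ$.
\begin{enum}
\item If $\sum_n\phi(s_n)<\infty$, then $\DD(\clos s)\subs\NN(\hm^\phi)$.
\item If $n\phi(s_n)$ is bounded away from $0$ and $\infty$, then $\NN(\hm^\phi)\subs\DD(\clos s)$.
\end{enum}
\end{thm}

\subsection*{The star operation}
For a family $\JJ$ of subsets of $\G$ let
\[
  \JJ^*=\{X\subs\G:\forall P\in\JJ\ \ X+P\neq\G\}.
\]
We say that $\JJ$ \emph{characterizes} a family $\II$ if $\II=\JJ^*$. We need two standard recursions. The first is essentially that of~\cite{HL}. The second is a variant of the construction of a Luzin set.

\begin{lem}\label{CH}
Assume CH. If $\II$ is a proper $\sigma$-ideal on $\R$ with a Borel basis and $\II$ is invariant under the maps $x\mapsto t\pm x$, then $\II^*$ characterizes $\II$.
\end{lem}
\begin{proof}
Clearly $\II\subs\II^{**}$. Let $X\notin\II$. Enumerate $\R$ as $\{r_\alpha:\alpha<\omega_1\}$ and a basis of $\II$ as $\{M_\alpha:\alpha<\omega_1\}$. Choose recursively
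\[
  t_\alpha\notin M_\alpha+\{p_\beta:\beta<\alpha\},\qquad
  p_\alpha\in(r_\alpha-X)\setminus\bigcup_{\beta\leq\alpha}(t_\beta-M_\beta).
\]
The set $P=\{p_\alpha:\alpha<\omega_1\}$ satisfies $X+P=\R$, and $t_\alpha\notin M_\alpha+P$ for all $\alpha$. Hence $X\notin\II^{**}$.
\end{proof}

\begin{lem}\label{luzin}
Assume $\c{}\!\cov\MM=\cont$ and let $\G$ be separable. Let $\KK$ be a family of closed nowhere dense sets that is invariant under the maps $x\mapsto t-x$. Let $\FF$ be a family of nonempty closed sets, none of which has a portion contained in a member of $\KK$. Then there is a set $X$ that meets every $F\in\FF$ and satisfies $X+P\neq\G$ whenever $P$ is covered by countably many members of $\KK$.
\end{lem}
\begin{proof}
Enumerate $\FF$ as $\{F_\alpha:\alpha<\cont\}$ and the countable unions of members of $\KK$ as $\{P_\alpha:\alpha<\cont\}$. Each set $t-P_\beta$ is meager in each $F_\alpha$. So we can choose recursively
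\[
  t_\alpha\notin\{x_\beta:\beta<\alpha\}+P_\alpha,\qquad
  x_\alpha\in F_\alpha\setminus\bigcup_{\beta\leq\alpha}(t_\beta-P_\beta).
\]
For $X=\{x_\alpha:\alpha<\cont\}$ we have $t_\alpha\notin X+P_\alpha$ for all $\alpha$.
\end{proof}

\section{Dominated and porous sets}\label{sec:porous}
As in~\cite{ZNV}, a set $P\subs\G$ is \emph{porous} if there is $p\in(0,1)$ such that for each $x\in P$ and all $r$ up to some $\eps_x>0$, the ball $B(x,r)$ contains a ball of radius $pr$ disjoint from $P$. The following notion interpolates between porous and meager sets.

\begin{defn}
Let $v\in\SEQ$ and $S\subs\SEQ$.
\begin{itemize}
\item A set $P\subs\G$ is \emph{$v$-porous} if, for all but finitely many $n$, every ball of radius $v_n$ contains a ball of radius $v_{n+1}$ disjoint from $P$.
\item A set belongs to $\PP(S)$ if there are $s\in S$ and $v\geq s$ such that it is a countable union of $v$-porous sets.
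\end{itemize}
\end{defn}

\begin{exs}\label{exs}
(i) On the line $\PP(\SEQ)=\MM$. Indeed, $v$-porous sets are nowhere dense. Conversely, let $C_1\subs C_2\subs\cdots$ be compact and nowhere dense. Choose $v_{n+1}<v_n/2$ so that every ball of radius $v_n$ contains a ball of radius $v_{n+1}$ missing $C_n$. Then all $C_n$ are $v$-porous.

(ii) If $v_n=\rho^n$ with $0<\rho<1$, then $v$-porous sets are porous, with $p=\rho^2$. In the other direction, every porous set $P$ belongs to $\PP(\clos\geom)$. To see this let $P_m=\{x\in P:\eps_x\geq1/m\}$ and $r\leq1/m$. For any $y$, either $B(y,r/2)$ misses $P_m$, or $B(y,r)$ contains a ball of radius $r/2$ centered in $P_m$. In both cases $B(y,r)$ contains a ball of radius $pr/2$ missing $P_m$. So each $P_m$ is $v$-porous for $v_n=(p/2)^n$.
\end{exs}

The direct implication is the nested ball argument of~\cite{GMS} and~\cite[Theorem 5.3]{ZNV}.

\begin{prop}\label{direct}
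If $S$ is multiplicatively complete, then $\DD(S)\subs\PP(S)^*$.
\end{prop}
\begin{proof}
Let $M\in\DD(S)$ and $P=\bigcup_mP_m$, where the sets $P_m$ are nonempty and $v$-porous, and $v$ is above a member of $S$. Suppose that the condition on $P_m$ holds for all $n\geq N_m$. Applied to a ball centered in $P_m$, it gives $2v_{n+1}\leq v_n$ for these $n$. Choose distinct numbers $k(m)$ with $2^{k(m)}\geq N_m$. Let $\seq{E_n}$ be the $v^{\times3}$-fine sequence given for $M$ by Lemma~\ref{parti}.

We define decreasing balls $B_n=B(t_n,v_{2n+1})$, starting with $t_0=0$. Suppose that $n\in\mathbb P_{k(m)}$ for some $m$ and that $E_n$ contains a point $e$. Find a ball
\[
  B(y,v_{2n})\subs B(t_{n-1}-e,v_{2n-1})\setminus P_m
\]
and put $t_n=y+e$. If $t\in B_n$ and $x\in E_n$, then $\norm{t-x-y}\leq v_{2n+1}+v_{3n}\leq v_{2n}$. Thus $B_n$ misses $E_n+P_m$. For the other $n$ put $t_n=t_{n-1}$. The common point of the balls $B_n$ is not in $M+P$.
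\end{proof}

\subsection*{Infinite-dimensional spaces}
For the converse we place the holes of a porous set in independent directions, so that a translate of a given set meets at most one hole of each size.

\begin{thm}\label{banach}
Let $S$ be a multiplicatively complete family of subgeometric sequences. Let $\G$ be infinite-dimensional and $X\subs\G$. Suppose that $\G$ is nonseparable or $X$ is $\sigma$-totally bounded. The following are equivalent.
\begin{enum}
\item $X$ is $S$-dominated,
\item $X+P\neq\G$ for every $P\in\PP(S)$,
\item $X+P\neq\G$ for every closed $P$ that is $s^{\times k}$-porous for some $s\in S$ and $k\in\omega_+$.
\end{enum}
\end{thm}
\begin{proof}
By Proposition~\ref{direct} only (iii)$\Rightarrow$(i) needs a proof. Suppose $X\notin\DD(S)$. Let $\kappa$ be the density of $\G$ and let $\{y_\alpha:\alpha<\kappa\}$ be dense in $\G$.

For $s\in S$ and large $k$, the sequence $v=s^{\times k}$ satisfies $v_{n+1}\leq v_n/32$. For such a $v$ we shall choose points $z^n_\alpha$ with $\norm{z^n_\alpha-y_\alpha}=v_n/2$ and let
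\[
  P=\{z\in\G:\forall n\in\omega_+\ \forall\alpha<\kappa\ \ \norm{z-z^n_\alpha}\geq2v_{n+1}\}.
\]
This set is closed. It is $v$-porous, since $B(z^n_\alpha,v_{n+1})\subs B(y,v_n)$ whenever $\norm{y-y_\alpha}\leq v_n/4$. We have to arrange that $X+P=\G$.

The closed span of fewer than $\kappa$ vectors is a proper subspace. If $Y$ is such a span and $y_\alpha\in Y$, then Riesz's lemma allows us to choose $z^n_\alpha$ so that
\begin{equation}\label{riesz}
  d(z^n_\alpha,Y)>v_n/4.
\end{equation}

\emph{Case 1: $X$ is separable or $\kappa>\omega_1$.} We may assume that for every $\eps>0$ the set $X$ lies within distance $\eps$ of a set of size less than $\kappa$. Indeed, if $\kappa=\omega$, replace $X$ by a totally bounded subset that is not $S$-dominated. If $X$ is nonseparable, replace it by a nonseparable subset of size $\omega_1$. Otherwise there is nothing to do.

Take $s\in S$ such that $X$ has no $s$-fine cover, and $v$ as above. For each $n$ let $X$ lie within $v_{n+1}$ of a set $L_n$ of size less than $\kappa$. By recursion on $\alpha$ choose $z^n_\alpha$ satisfying~\eqref{riesz} for the closed span $Y$ of $L_n\cup\{y_\alpha\}\cup\{z^n_\beta:\beta<\alpha\}$. Given $t\in\G$, put
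\[
  E_n=\{x\in X:\exists\alpha\ \ \norm{t-x-z^n_\alpha}<2v_{n+1}\}.
\]
Suppose that $x,x'\in E_n$ have witnesses $\alpha>\beta$, respectively. Then $z^n_\alpha$ is within $4v_{n+1}$ of $z^n_\beta+x'-x$, and hence within $6v_{n+1}<v_n/4$ of $Y$. This contradicts~\eqref{riesz}. So all points of $E_n$ have the same witness, and $\diam E_n\leq4v_{n+1}<s_n$. Therefore some $x\in X$ is in no $E_n$, which means that $t-x\in P$.

\emph{Case 2: $X$ is nonseparable and $\kappa=\omega_1$.} There is $\eps>0$ such that $X$ does not lie within $\eps$ of any separable subspace. Take $v$ as above with $2v_2<\eps$. At stage $\alpha<\omega_1$ first choose the points $z^n_\alpha$, $n\in\omega_+$, subject to~\eqref{riesz}. Then choose $x_\alpha\in X$ with $d(x_\alpha,Y)>\eps$. Each time $Y$ is the closed span of $\{y_\beta:\beta\leq\alpha\}$ and of all points chosen so far.

Given $t\in\G$, find $\alpha$ such that $t$ is in the closure of $\{y_\beta:\beta\leq\alpha\}$. Then $\norm{t-x_\alpha-z^n_\beta}$ exceeds $\eps$ if $\beta\leq\alpha$, and exceeds $v_n/4$ if $\beta>\alpha$. Hence $t-x_\alpha\in P$.
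\end{proof}

Together with Example~\ref{exs}(ii) this gives the equivalence sought in~\cite{ZNV}.

\begin{coro}\label{microGMS}
Let $X$ be any subset of a nonseparable Banach space $\G$, or a $\sigma$-totally bounded subset of an infinite-dimensional Banach space $\G$. Then $X$ is microscopic if and only if $X+P\neq\G$ for every porous set $P\subs\G$.
\end{coro}

On the line there is a compact counterexample~\cite[Remarks 5.8]{ZNV}. In separable spaces some restriction on $X$ is needed:

\begin{prop}\label{separable}
Assume $\cov\MM=\cont$. Every separable $\G$ contains a set $X$ that is not microscopic, although $X+P\neq\G$ for every porous $P$.
\end{prop}
\begin{proof}
Let $\KK$ consist of the closed sets that are $v$-porous for some geometric $v$. The closure of a $v$-porous set is $v^{\times2}$-porous, so every porous set is covered by countably many members of $\KK$. Fix a linear functional $f$ of norm one. Let $\FF$ consist of the sets $f^{-1}(C)$, where $C\subs\R$ is nonempty and closed and all its portions have positive measure.

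Every portion of $f^{-1}(C)$ contains a point $x$ such that $f(x)$ is a density point of $C$. The functional maps open balls onto open intervals of the same radius. Hence a ball in $B(x,r)$ that misses the portion has radius $o(r)$ as $r\to0$, and the portion is not contained in a member of $\KK$. Let $X$ be given by Lemma~\ref{luzin}. The set $f(X)$ meets every such $C$ and so is not null. Thus $X$ is not microscopic.
\end{proof}

\section{Iterated sequences}\label{sec:iter}
From now on $\G=\R$. Once $n$ holes are spread over the unit interval, we can find a hole of size about $s_n$ in every interval of length about $1/n$. Repeating this step leads to the following notion.

\begin{defn}
For $s\in\SEQ$ let $\Phi_s(n)=\max(n+1,\lceil1/s_n\rceil)$, and let $\Phi_s^k$ be the $k$-fold composition of $\Phi_s$.
\begin{itemize}
\item The \emph{iterate} of $s$ is the sequence $s^\circ\in\SEQ$ given by $s^\circ_k=1/\Phi_s^k(1)$.
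\item A family $S$ is \emph{iteratively complete} if it is multiplicatively complete and $\forall s\in S\ \exists u\in S\ u\leq s^\circ$.
\end{itemize}
\end{defn}

For instance, the iterate of $\seq{n^{-2}}$ is $\seq{2^{-2^{k-1}}}$, and $1/\geom^\circ_k$ is a tower of $k$ twos. If $s\in\ell^1$, then $ns_n\to0$ and thus $\Phi_s(n)/n\to\infty$. If $s\notin\ell^1$, then $\R$ has an $s$-fine cover: lay intervals of length $s_n/2$ end to end, to the right for even $n$ and to the left for odd $n$.

\begin{prop}\label{univ}
For every $s\in\SEQ\cap\ell^1$ there is a set $N\in\DD(\clos s)$ whose complement belongs to $\PP(\clos{s^\circ})$. Consequently $N$ contains a translate of every $\clos{s^\circ}$-dominated set, and
\begin{equation}\label{sandwich}
  \DD(\clos{s^\circ})\subs\PP(\clos{s^\circ})^*\subs\DD(\clos s).
\end{equation}
\end{prop}
\begin{proof}
List the dyadic rationals of $[0,1]$ as $q_1,q_2,\dots$ in order of their denominators. For each $m$, every point of $[0,1]$ is within $1/(4m)$ of some $q_j$ with $j\leq4m$. Put
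\[
  O_k=\bigcup_jB(q_j,s_{kj}/3),\qquad N=\mathbb Z+\bigcap_kO_k.
\]
Then $N\in\DD(\clos s)$. The complement of $N$ is covered by integer translates of the sets $[0,1]\setminus O_k$. We show that each of these sets is $v$-porous for $v=(s^\circ)^{\times3}$.

Write $\Phi=\Phi_s$ and $m=1/v_n$, so that $v_{n+1}=1/\Phi^3(m)$. Let $n$ be so large that $4km\leq\Phi(m)$ and $3\Phi^2(m)\leq\Phi^3(m)$. In particular $v_{n+1}\leq1/(4m)$. Consider a ball $B(x,1/m)$. If $B(x,1/(2m))$ misses $[0,1]$, it contains the required hole. Otherwise $|x-q_j|\leq3/(4m)$ for some $j\leq4m$, and
\[
  s_{kj}\geq s_{\Phi(m)}\geq1/\Phi^2(m)\geq3v_{n+1}.
\]
So $B(q_j,v_{n+1})\subs O_k\cap B(x,1/m)$, as required.

Finally, $t\notin X+(\R\setminus N)$ means that $t-X\subs N$. Together with Proposition~\ref{direct} this gives the remaining statements.
\end{proof}

\begin{thm}\label{lineGMS}
Let $S$ be iteratively complete. A set $X\subs\R$ is $S$-dominated if and only if $X+P\neq\R$ for every $P\in\PP(S)$.
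\end{thm}
\begin{proof}
One implication is Proposition~\ref{direct}. Let $X\in\PP(S)^*$ and $s\in S$. If $s\notin\ell^1$, then $X$ has an $s$-fine cover. If $s\in\ell^1$, then $\PP(\clos{s^\circ})\subs\PP(S)$ and~\eqref{sandwich} gives such a cover.
\end{proof}

By Example~\ref{exs}(i), the case $S=\SEQ$ is the classical theorem. Since the closure of a $v$-porous set is $v^{\times2}$-porous, it is always enough to consider $F_\sigma$ sets $P$.

Let $S_{\mathrm{pr}}$ consist of the sequences $\seq{1/f(n)}$, where $f\colon\omega_+\to\omega_+$ is strictly increasing and primitive recursive. This family is countable, so $\DD(S_{\mathrm{pr}})$ contains a dense $G_\delta$ set.

\begin{prop}\label{pr}
The family $S_{\mathrm{pr}}$ is iteratively complete, and $\DD(S)\subs\DD(S_{\mathrm{pr}})$ for every iteratively complete $S$.
\end{prop}
\begin{proof}
The first claim holds because primitive recursive functions are closed under composition and iteration.

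For the second, let $A_0(n)=2n$ and $A_{j+1}(n)=A_j^n(1)$. Always $s^\circ_n<1/n$, so $S$ has a member below $1/A_0$. If $u\leq1/A_j$, then $u^\circ\leq1/A_{j+1}$. Thus $S$ has a member below each $1/A_j$. The functions $A_j$ are the levels of Ackermann's function, and every primitive recursive function is eventually below one of them. By multiplicative completeness, $S$ has a member below each member of $S_{\mathrm{pr}}$.
\end{proof}

\section{Thin sets: core estimates}\label{sec:thin}
We now prepare the proof that the iterate in~\eqref{sandwich} cannot be improved by any choice of test sets.

\begin{defn}
For $C\subs\R$ and $\eps>0$ let
\[
  \tau(C,\eps)=\min\{|A|:A\subs\R,\ [0,1]\subs C+A+(-\eps,\eps)\},
\]
with $\tau(\emptyset,\eps)=\infty$. Let $u\in\SEQ$ and $U\subs\SEQ$. The set $C$ is \emph{$u$-thin} if $\tau(C,u_k)>k$ for all $k$. It is \emph{$U$-thin} if it is $u$-thin for some $u\in U$.
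\end{defn}

Subsets, closures, translates and reflections of $u$-thin sets are $u$-thin. A $u$-thin set is $u'$-thin for all $u'\leq u$. An interval is never thin, so thin sets are nowhere dense. We shall use thinness in the form
\begin{equation}\label{use}
  \text{if $C$ is $u$-thin and $\tau(C,\eps)\leq k$, then $u_k<\eps$.}
\end{equation}

The sets $A$ will be chosen at random. Let $a_1,\dots,a_m$ be independent and uniformly distributed in $[-1,1]$. For a measurable set $H$ and $t\in[0,1]$ put
\[
  Z(H,t)=|\{j\leq m:t-a_j\in H\}|.
\]
Write $T(N)=\{0,1/N,2/N,\dots,1\}$.

\begin{lem}\label{random}
\begin{enum}
\item If $T\subs[0,1]$ is finite and nonempty and $b\geq e$, then
\[
  \mathbb E\max_{t\in T}Z(H,t)\leq\log_b|T|+mb\lambda(H).
\]
\item Let $J\subs[0,1]$ be a finite union of intervals with $\lambda(J)\geq\delta>0$. For all large $m$, with probability greater than $\frac12$, we have $Z(J,t)>\delta m/4$ for all $t\in[0,1]$.
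\end{enum}
\end{lem}
\begin{proof}
(i) For each $t$ we have $\mathbb E\,b^{Z(H,t)}\leq(1+b\lambda(H))^m\leq b^{mb\lambda(H)}$. Sum over $t\in T$ and apply Jensen's inequality.

(ii) Each set $t-J$ lies in $[-1,1]$, has probability at least $\delta/2$ and consists of a fixed number of intervals. Apply the Glivenko--Cantelli theorem.
\end{proof}

\begin{lem}\label{positive}
If a closed set $C$ has positive measure, then $\tau(C,\eps)=o(\log\frac1\eps)$ as $\eps\to0$. Hence, if $C$ is also $u$-thin, then $u_n^{1/n}\to0$.
\end{lem}
\begin{proof}
We may assume $C\subs[0,1]$. Let $\delta=\lambda(C)$ and $b\geq e$. Choose a finite union of intervals $J$ with $C\subs J\subs[0,1]$ and $b\lambda(J\setminus C)\leq\delta/16$. Let
\[
  T=T(\lceil1/\eps\rceil),\qquad m=\lceil16\delta^{-1}\log_b|T|\rceil.
\]
By Lemma~\ref{random}(i), the variable $\max_{t\in T}Z(J\setminus C,t)$ has mean at most $\delta m/8$. So it is at most $\delta m/4$ with probability at least $\frac12$. If $\eps$ is small, Lemma~\ref{random}(ii) then gives an outcome with $Z(C,t)>0$ for all $t\in T$. Thus $T\subs C+\{a_1,\dots,a_m\}$ and $\tau(C,\eps)\leq m$. As $b$ was arbitrary, the estimate follows.

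If $C$ is $u$-thin, we get $n<\tau(C,u_n)=o(\log\frac1{u_n})$.
\end{proof}

For an open set $O$ of finite measure, let $F(O)$ be the support of Lebesgue measure restricted to $\R\setminus O$. This is a nonempty closed set disjoint from $O$. It contains almost every point of $\R\setminus O$, and all its portions have positive measure.

Part (ii) of the next lemma is the main estimate. A single union bound over all translations would only give Lemma~\ref{positive}. Instead we group the intervals of $O$ according to the steps of the iteration and use a separate net of translations for each group.

\begin{lem}\label{core}
Let $s\in\SEQ\cap\ell^1$, and let $O$ be the union of an $s$-fine sequence $\seq{I_n}$ of nonempty open intervals. Suppose that some portion of $F(O)$ is $u$-thin. Then $u_n^{1/n}\to0$, and there is $L\in\omega_+$ such that
\begin{enum}
\item every set of reals with a $u^{\times L}$-fine cover has an $s$-fine cover,
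\item if $s\in\ell^p$ for some $p\in(0,1)$, then $u^{\times L}\leq s^\circ$.
\end{enum}
\end{lem}
\begin{proof}
After a translation we may assume that the portion is $F(O)\cap I$ for an open interval $I\subs[0,1]$. Its closure $C$ is $u$-thin and misses $O$. Moreover $\delta=\lambda(C)>0$, and the set $R=\conv C\setminus(C\cup O)$ is null. The first claim follows from Lemma~\ref{positive}. Both (i) and (ii) persist when $L$ is increased, so we may prove them separately.

(i) The set $C$ contains no interval, so it has infinitely many bounded gaps. List them as $G_1,G_2,\dots$ by nonincreasing length. Removing $G_1,\dots,G_{n-1}$ from $\conv C$ leaves $n$ intervals. One of them has length at least $\delta/n$, and all its points are within $\lambda(G_n)/2$ of $C$. Therefore $\tau(C,\lambda(G_n))\leq Ln$ for $L=\lceil1/\delta\rceil$. By~\eqref{use}, $u_{Ln}<\lambda(G_n)$.

The sets $D_n=\{j:I_j\subs G_n\}$ are pairwise disjoint, and $\sum_{j\in D_n}\lambda(I_j)\geq\lambda(G_n)$. So a set of diameter less than $u_{Ln}$ can be covered by translates of the closed intervals $\clos{I_j}$, $j\in D_n$, laid end to end. This converts $u^{\times L}$-fine covers into $s$-fine ones.

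(ii) Let $n_i=\Phi_s^i(1)$, $\theta=(1-p)/2$ and $b_i=n_{i+1}^{\theta/2}$. For large $i$ we have $n_{i+1}=\lceil1/s_{n_i}\rceil\geq2n_i$, and therefore
\[
  \sum_{n\geq n_i}s_n\leq s_{n_i}^{1-p}\sum_ns_n^p=O(n_{i+1}^{-2\theta}).
\]
Hence we can fix $i_0\geq1$ such that $\sum_{i\geq i_0}1/b_i\leq\delta/16$ and, for all $i\geq i_0$,
\begin{equation}\label{tails}
  b_i\geq e,\qquad\sum_{n\geq n_i}s_n+\frac2{n_{i+1}}\leq b_i^{-2}.
\end{equation}
The set $J=\conv C\setminus\bigcup_{n<n_{i_0}}I_n$ is a finite union of intervals and contains $C$.

Let $k>i_0$. For $i_0\leq i<k$ put
\[
  H_i=[-n_{i+1}^{-2},n_{i+1}^{-2}]+\bigcup_{n_i\leq n<n_{i+1}}I_n,\qquad T_i=T(n_{i+1}^2).
\]
For $i=k$ put $H_k=R\cup\bigcup_{n\geq n_k}I_n$ and $T_k=T(n_k)$. For all $i_0\leq i\leq k$ we have $\lambda(H_i)\leq b_i^{-2}$ by~\eqref{tails}, and $|T_i|\leq n_{i+1}^3=b_i^{6/\theta}$.

Take $m=Lk$ random points, where $L=\lceil96/(\theta\delta)\rceil$, and let
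\[
  W=\sum_{i=i_0}^k\max_{t\in T_i}Z(H_i,t).
\]
Apply Lemma~\ref{random}(i) to the $i$-th term with $b=b_i$. This gives
\[
  \mathbb EW\leq\frac{6k}\theta+m\sum_{i\geq i_0}\frac1{b_i}\leq\frac{\delta m}8.
\]
If $k$ is large, Markov's inequality and Lemma~\ref{random}(ii) yield an outcome such that
\begin{equation}\label{outcome}
  W\leq\delta m/4<Z(J,t)\quad\text{for all }t\in[0,1].
\end{equation}

Fix $t\in T_k$, and for $i_0\leq i\leq k$ let $t_i$ be a point of $T_i$ nearest to $t$. Suppose that $t-a_j\in J\setminus C$. Then either $t-a_j\in H_k$, or $t-a_j\in I_n$ with $n_i\leq n<n_{i+1}$ and $i_0\leq i<k$. In the second case $t_i-a_j\in H_i$. Consequently
\[
  Z(J\setminus C,t)\leq\sum_{i=i_0}^kZ(H_i,t_i)\leq W.
\]
By~\eqref{outcome}, $t-a_j\in C$ for some $j$. So $T(n_k)\subs C+\{a_1,\dots,a_m\}$, whence $\tau(C,s^\circ_k)\leq Lk$. By~\eqref{use}, $u_{Lk}<s^\circ_k$ for all large $k$. Increasing $L$ takes care of the remaining $k$.
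\end{proof}

\section{Thin sets: covering theorem}\label{sec:cover}
We show that possible test sets are countable unions of thin sets. For analytic sets we use the following result.

\begin{thm}[Solecki~\cite{Sol1}]\label{solecki}
Let $\KK$ be a family of closed subsets of a Polish space. If an analytic set cannot be covered by countably many members of $\KK$, then it has a $G_\delta$ subset that cannot be so covered.
\end{thm}

For arbitrary sets we follow the idea of Carlson~\cite{Carlson}, who used Cohen reals to turn finite covering estimates into a null set $M$ with $M+P=\R$.

\begin{thm}\label{cover}
Let $U\subs\SEQ$ be multiplicatively complete. Let $P\subs\R$ satisfy $M+P\neq\R$ for every $M\in\DD(U)$. Then $P$ is covered by countably many closed $U$-thin sets in each of the following cases:
\begin{enum}
\item $P$ is analytic and $U$ is countable,
\item $P$ is analytic and $\cov\MM=\cont$,
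\item we work in the Cohen model.
\end{enum}
\end{thm}
\begin{proof}
Suppose that $P$ is not so covered. It is enough to find $M\in\DD(U)$ with $[0,1]\subs M+P$, because then $M+\mathbb Z$ contradicts the hypothesis. For $u\in\SEQ$ and $c\in\R^{\omega_+}$ let
\[
  O(u,c)=\bigcup_n\bigl(c(n)-u_n,c(n)+u_n\bigr).
\]
Cut each of these intervals into three parts and reserve a fourth index for each $n$. This shows that
\begin{equation}\label{cut}
  \begin{gathered}
  \text{if $u\leq s^{\times4}$ and $Y$ has strong measure zero,}\\
  \text{then $O(u,c)\cup Y$ has an $s$-fine cover.}
  \end{gathered}
\end{equation}
In particular, $\bigcap_{u\in U}O(u,c_u)\in\DD(U)$ for any choice of sequences $c_u$.

(i) and (ii). Take the $G_\delta$ subset of $P$ given by Theorem~\ref{solecki}. Delete all its portions that are covered by countably many $U$-thin sets. What remains is a nonempty $G_\delta$ set $H\subs P$ with no $U$-thin portion. Let $H_1,H_2,\dots$ be portions that form a base of $H$.

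For $u\in U$ we define $c_u$ in finite blocks. Suppose that $m$ terms are defined before step $i$. Since $H_i$ is not $u^{+m}$-thin, there are $k$ and $a_1,\dots,a_k$ with
\[
  [0,1]\subs H_i+\{a_1,\dots,a_k\}+(-u_{m+k},u_{m+k}).
\]
Let these be the next $k$ terms. In the end, for every $t\in[0,1]$ the set
\[
  H(u,t)=\{x\in H:t-x\in O(u,c_u)\}
\]
is open and dense in the Polish space $H$.

In case (i), $M=\bigcap_{u\in U}O(u,c_u)$ works by the Baire Category Theorem. In case (ii), enumerate $U=\{u^\alpha:\alpha<\cont\}$ and $[0,1]=\{t_\alpha:\alpha<\cont\}$, allowing repetitions. Pick $x_\alpha\in\bigcap_{\beta\leq\alpha}H(u^\beta,t_\alpha)$ and let $M=\{t_\alpha-x_\alpha:\alpha<\cont\}$. Then $[0,1]\subs M+P$. For each $u\in U$ the set $M\setminus O(u,c_u)$ has size less than $\cov\MM$, so it has strong measure zero. By~\eqref{cut}, $M\in\DD(U)$.

(iii) For $A\subs\omega_2$ let $\mathbb C_A$ be the poset of finite partial functions from $A\times\omega_+$ to $\mathbb Q$. Our universe is $V[G]$, where $V$ satisfies CH and $G\subs\mathbb C_{\omega_2}$ is generic. Let $c_\xi\in\mathbb Q^{\omega_+}$, $\xi<\omega_2$, be the generic sequences and let $V_\alpha=V[G\rest\alpha]$.

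For each sequence $\mathbf D=\seq{D_i:i\in\omega}$ of countable sets of reals choose a point
\[
  x(\mathbf D)\in P\setminus\bigcup\{\clos{D_i}:D_i\text{ is $U$-thin}\}.
\]
Such sequences are coded by reals. Each $V_\beta$ with $\beta<\omega_2$ has only $\omega_1$ reals, and no new reals appear at limit stages of uncountable cofinality. By closing off we find $\alpha<\omega_2$ such that
\begin{equation}\label{reflect}
  \mathbf D\in V_\alpha\implies x(\mathbf D)\in V_\alpha.
\end{equation}
From now on $V_\alpha$ serves as the ground model. Since $|U|\leq\omega_2$, there are distinct ordinals $\xi(u)\in[\alpha,\omega_2)$, $u\in U$, with $u\in V_{\xi(u)}$. Put
\[
  M=\bigcap_{u\in U}O(u,c_{\xi(u)})\in\DD(U).
\]

Fix $t\in[0,1]$. There are a countable set $A\subs[\alpha,\omega_2)$ in $V_\alpha$ and a $\mathbb C_A$-name $\dot t$ for $t$ that is forced to lie in $[0,1]$. For $u\in U$ let
\[
  X_u=\{x\in\R\cap V_\alpha:t-x\notin O(u,c_{\xi(u)})\}.
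\]
If $\xi(u)\notin A$, then $c_{\xi(u)}$ is generic over a model that contains $V_\alpha$, $t$ and $u$. Hence $X_u=\emptyset$.

Now consider one of the countably many $u$ with $\xi=\xi(u)\in A$. There are a countable set $A'$ in $V_\alpha$ with $A\subs A'\subs[\alpha,\omega_2)$ and a $\mathbb C_{A'\setminus\{\xi\}}$-name $\dot u$ for $u$ that is forced to lie in $\SEQ$. For $p\in\mathbb C_{A'}$ define in $V_\alpha$
\[
  C_p=\{x\in\R:p\Vdash\dot t-x\notin O(\dot u,\dot c_\xi)\}.
\]
Then $X_u$ is the union of the countably many sets $C_p$ with $p\in G\rest A'$.

We claim that each of these sets is $U$-thin. Take $m$ such that $p$ does not specify $c_\xi(n)$ for any $n>m$, and suppose that $C_p$ is not $u^{+m}$-thin. By compactness there are $k$, a finite set $D\subs C_p$, rationals $a_1,\dots,a_k$ and a rational $\rho<u_{m+k}$ such that
\[
  [0,1]\subs D+\{a_1,\dots,a_k\}+(-\rho,\rho).
\]
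This inclusion involves finitely many intervals, so it is absolute. Some $p'\in G\rest(A'\setminus\{\xi\})$ forces $\rho<\dot u_{m+k}$. Extend $p\cup p'$ by specifying $c_\xi(m+j)=a_j$ for $j=1,\dots,k$. The resulting condition forces that $\dot t-x\in O(\dot u,\dot c_\xi)$ for some $x\in D$. This contradicts $D\subs C_p$ and proves the claim.

Thus $\bigcup_{u\in U}X_u$ is a union of countably many $U$-thin sets, each belonging to $V_\alpha$. Each of them has a countable dense subset in $V_\alpha$. By the countable chain condition, all these subsets occur among the terms of a single sequence $\mathbf D\in V_\alpha$. The point $x=x(\mathbf D)\in P$ lies in no $X_u$, and it lies in $V_\alpha$ by~\eqref{reflect}. Therefore $t-x\in M$ and $t\in M+P$.
\end{proof}

\section{Characterizations on the line}\label{sec:line}
In this section we refer to the following hypothesis on a family $\JJ$ of subsets of $\R$.
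\begin{equation}\tag{H}\label{H}
  \begin{gathered}
  \text{Either we work in the Cohen model,}\\
  \text{or $\cov\MM=\cont$ and all members of $\JJ$ are analytic.}
  \end{gathered}
\end{equation}

\begin{thm}\label{gap}
Assume~\eqref{H}. Let $U$ be multiplicatively complete and $\DD(U)\subs\JJ^*$.
\begin{enum}
\item If no $u\in U$ satisfies $u_n^{1/n}\to0$, then $\JJ^*$ contains a set of full outer measure.
\item Let $s\in\SEQ\cap\ell^1$ and $\JJ^*\subs\DD(\{s\})$. Then there is $u\in U$ such that $u_n^{1/n}\to0$ and $\DD(\{u\})\subs\DD(\{s\})$. If $s\in\ell^p$ for some $p\in(0,1)$, we may also require $u\leq s^\circ$.
\end{enum}
\end{thm}
\begin{proof}
Let $\KK$ be the family of closed $U$-thin sets. By Theorem~\ref{cover}, every member of $\JJ$ is covered by countably many members of $\KK$. So the sets $X$ produced by Lemma~\ref{luzin} belong to $\JJ^*$.

(i) By Lemma~\ref{positive} all members of $\KK$ are null. Apply Lemma~\ref{luzin} to the family of nonempty closed sets all of whose portions have positive measure. The resulting set meets every closed set of positive measure.

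(ii) Let $\FF$ consist of the sets $F(O)$, where $O$ is the union of an $s$-fine sequence of nonempty open intervals. Every set with an $s$-fine cover is contained in such an $O$. Hence no member of $\JJ^*$ meets all members of $\FF$. By Lemma~\ref{luzin}, some $F(O)$ has a portion that is $w$-thin for some $w\in U$. Let $L$ be given for $w$ by Lemma~\ref{core}, and choose $u\in U$ with $u\leq w^{\times L}$.
\end{proof}

So~\eqref{sandwich} is exact. If $s\in\ell^p$ with $p<1$, then in the Cohen model some class $\JJ^*$ lies between $\DD(U)$ and $\DD(\clos s)$ if and only if $U$ has a member below $s^\circ$. The classification follows.

\begin{thm}\label{main}
In the Cohen model, the following are equivalent for every multiplicatively complete $S\subs\SEQ$ with $\R\notin\DD(S)$.
\begin{enum}
\item $\DD(S)=\DD(T)$ for some iteratively complete $T\subs S$,
\item $\DD(S)$ is characterized by a family of meager $F_\sigma$ sets,
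\item $\DD(S)$ is characterized by a family of analytic sets,
\item $\DD(S)$ is characterized by some family of subsets of $\R$.
\end{enum}
The implication {\rm(i)$\Rightarrow$(ii)} holds in ZFC, and {\rm(i)--(iii)} are equivalent whenever $\cov\MM=\cont$. The largest ideal satisfying {\rm(i)} is $\DD(S_{\mathrm{pr}})$.
\end{thm}
\begin{proof}
Theorem~\ref{lineGMS} and the remark after it give (i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii)$\Rightarrow$(iv) are trivial. The last sentence is Proposition~\ref{pr}. It remains to derive (i) from $\DD(S)=\JJ^*$ and~\eqref{H}.

Let $T=\{u\in S:u_n^{1/n}\to0\}$. Since $\R\notin\DD(S)$, the family $S$ meets $\ell^1$. For every $s\in S\cap\ell^1$, Theorem~\ref{gap}(ii) with $U=S$ gives $u\in T$ such that $\DD(\{u\})\subs\DD(\{s\})$. The sequences in $S\setminus\ell^1$ impose no restriction on a set. Therefore $T\neq\emptyset$ and $\DD(T)=\DD(S)$.

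Clearly $T$ is multiplicatively complete. Every $s\in T$ lies in $\ell^{1/2}$, so Theorem~\ref{gap}(ii) gives $u\in T$ with $u\leq s^\circ$.
\end{proof}

\subsection*{Hausdorff measures}
An ideal that is governed by a single rate of decay cannot absorb the iteration.

\begin{coro}\label{noHaus}
Assume~\eqref{H}. Then $\JJ$ characterizes none of the following ideals:
\begin{enum}
\item $\DD(\clos s)$, where $s\in\SEQ\cap\ell^1$,
\item $\NN(\hm^\phi)$, where $\phi$ is a gauge with $\hm^\phi(\R)>0$,
\item the sets of Hausdorff dimension at most $q$, where $0\leq q<1$.
\end{enum}
\end{coro}
\begin{proof}
The ideal in (iii) lies between the microscopic sets and $\NN$, so Theorem~\ref{gap}(i) applies with $U=\clos\geom$.

In case (ii) choose $s\in\SEQ$ with $\phi(s_n)=\phi(1)/n$. Note that $\hm^\phi(\R)>0$ implies $\liminf_{r\to0}\phi(r)/r>0$, so $\NN(\hm^\phi)\subs\NN$. In cases (i) and (ii) put $u_n=s_{n^2}$. If the ideal equals $\JJ^*$, then Theorem~\ref{haus} gives
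\[
  \DD(\clos u)\subs\JJ^*\subs\DD(\clos s)\cap\NN.
\]
By Theorem~\ref{gap}(i) there is $k$ such that $s_{k^2n^2}\leq2^{-n}$ for large $n$. Hence $s\in\ell^{1/2}$. By Theorem~\ref{gap}(ii) there is $l$ such that $s_{l^2n^2}\leq s^\circ_n$ for all $n$. But for large $n$ the number $m=\Phi_s^{n-1}(1)$ exceeds $l^2n^2$, and then $s^\circ_n\leq s_m<s_{l^2n^2}$. This is a contradiction.
\end{proof}

\subsection*{Universal sets}
The threshold $s^\circ$ can also be seen without any set-theoretic hypothesis.

\begin{thm}
Let $u,s\in\SEQ$ and $s\in\ell^p$ for some $p\in(0,1)$. There is an $\clos s$-dominated set containing a translate of every $\clos u$-dominated set of reals if and only if $u^{\times k}\leq s^\circ$ for some $k$.
\end{thm}
\begin{proof}
Sufficiency follows from Proposition~\ref{univ}. Conversely, enclose such a set in the union $O$ of an $s$-fine sequence of nonempty open intervals. For every $M\in\DD(\clos u)$ some translate of $-M$ lies in $O$, so $M+F(O)\neq\R$. By Theorem~\ref{cover}(i) and the Baire Category Theorem, $F(O)$ has a $\clos u$-thin portion. Apply Lemma~\ref{core}(ii).
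\end{proof}

\subsection*{Microscopic sets}
We finish with the consequences for the ideal that motivated the problem.

\begin{thm}\label{micro}
\begin{enum}
\item Under CH, the microscopic subsets of $\R$ are characterized by some family, but by no family of analytic sets.
\item In the Cohen model, every class $\JJ^*$ that contains all microscopic subsets of $\R$ contains a set of full outer measure.
\end{enum}
In particular, the existence of a family characterizing the microscopic subsets of $\R$ is independent of ZFC.
\end{thm}
\begin{proof}
The microscopic sets form a proper invariant $\sigma$-ideal with a basis of $G_\delta$ sets, so Lemma~\ref{CH} gives the first half of (i). The rest is Theorem~\ref{gap}(i) with $U=\clos\geom$.
\end{proof}

By Theorem~\ref{micro}(i), the implication (iv)$\Rightarrow$(i) of Theorem~\ref{main} is not provable in ZFC. We do not know whether the hypothesis $\cov\MM=\cont$ is needed to exclude analytic test sets for the microscopic ideal, or in Proposition~\ref{separable}.

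\begin{question}
Is it consistent that a family of closed sets characterizes the microscopic subsets of $\R$? Is it consistent that the porous sets characterize the microscopic subsets of $\ell^2$?
\end{question}

\end{document}
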